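\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{question}{Question}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$S$-characters of classical groups]
{Nonnegative virtual characters of mean one for the classical compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $S$-character of a compact Lie group is a nonnegative virtual character with mean
value one. Serre asked whether, for a connected group, it must be the squared absolute value
of an irreducible character of a finite cover. For $Sp(n)$ and $SO(2n+1)$ we show that this
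happens exactly when one specific multiplicity is nonzero. As an application we answer the
question affirmatively for the symplectic and orthogonal groups when the rank is large compared
with the degree of the character. In the same range we show that a nonconstant $S$-character
of $SU(n)$ vanishes at an element of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group with its Haar probability measure. A virtual character
$f\in R(G)$ is called an \textsl{$S$-character} if its values are real and nonnegative and
$\int_G f=1$. The basic example is $|\chi|^2$ with $\chi$ irreducible. The notion was
introduced for finite groups by Zhmud' \cite{Zhmud}, who extended a theorem of Burnside by
showing that every $S$-character $f\ne 1$ has a zero. Finite groups have many $S$-characters
(see \cite{BJM}), but for connected groups they are hard to construct. In \cite{Serre04} and
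\cite[Probl\`emes 4.4 and 4.5]{Serre}, Serre raised the following problems.
\begin{enumerate}
\item[(I)] Does every $S$-character $f\neq 1$ have a zero, and even a zero of finite order?
\item[(II)] If $G$ is connected, is every $S$-character equal to $|\chi|^2$ for an
irreducible character $\chi$ of a finite connected cover of $G$?
\end{enumerate}
He proved that (II) implies (I) for connected groups, and that (II) holds for tori and for
$SU(2)$ \cite[Th\'eor\`eme 3.2, Propositions 4.6 and 4.7]{Serre}. We know of no published
result on (II) for simple groups of higher rank.

We do not settle these problems in general. What we obtain is a criterion valid in every rank,
and an affirmative answer in a stable range. Suppose that $G$ is $Sp(n)$ or $SO(2n+1)$, so that
the irreducible characters $\chi_\lambda$ are indexed by partitions with at most $n$ parts.
The \textsl{level} $L$ of a nonzero $f\in R(G)$ is the largest value of $\lambda_1$ among its
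constituents. We write $\tau(f)$ for the multiplicity of $\chi_{(L,0,\dots,0)}$ in $f$.

\begin{thma}
\textsl{Let $G$ be $Sp(n)$ or $SO(2n+1)$ with $n\ge 1$, and let $f$ be an $S$-character of $G$.
Then $\tau(f)\in\{0,1\}$, and $f$ is the square of an irreducible character of the simply
connected cover of $G$ if and only if $\tau(f)=1$.}
\end{thma}

All characters of these covers are real, so the conclusion is that of (II). When $n=1$ we have
$\tau(f)\neq 0$ by definition, and we recover Serre's theorem on $SU(2)$. When $G=Sp(n)$ and
$L=2m>0$, the condition $\tau(f)=1$ says that $f$ lies in the Verlinde ideal at level $m-1$
(see Remark \ref{verlinde}). The proof takes place on the maximal torus, at the finitely many
points cut out by this ideal. Averaging the Hessian of $f$ over these points produces a list
of nonnegative integers with a small sum, and the positions of the zeros in this list give the
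highest weight of the square root.

For a classical group $G$, we say that $f\in R(G)$ has \textsl{degree at most $D$} if each of
its constituents occurs in a tensor product of at most $D$ factors, each of which is the
standard representation or its dual. Our second result has no hypothesis on multiplicities.

\begin{thmb}
\textsl{Let $D\ge 1$ and $n\ge 10^{4D^2}$, and let $f$ be an $S$-character of $G$ of degree
at most $D$.}
\begin{enumerate}
\item \textsl{If $G$ is $Sp(n)$, $SO(2n)$ or $SO(2n+1)$, then $f$ is the square of an
irreducible character of $G$.}
\item \textsl{If $G=SU(n)$ and $f\ne 1$, then $f$ vanishes at an element of finite order.}
\end{enumerate}
\end{thmb}

Thus in this range (I) holds for all four classical families and (II) holds for three of them.
We have not tried to optimize the bound on $n$. By Theorem A, what remains of (II) for
$Sp(n)$ and $SO(2n+1)$ is the following.

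\begin{question}
Does one of these groups have an $S$-character with $\tau(f)=0$?
\end{question}

\medskip

The sections are arranged as follows: in \S2 we restate the problem in terms of orthogonal
polynomials and locate the zeros forced by $\tau(f)\ne0$; in \S3 we determine the Hessian at
these zeros; in \S4 we treat the higher order terms and prove Theorem A; in \S5 we prove
Theorem B; and \S6 is an appendix on matrices with prescribed traces.

\section{Characters, orthogonal polynomials and quadrature}

In this section and the next two, $G$ is $Sp(n)$ or $SO(2n+1)$, and $G'$ is the group of rank
$n-1$ in the same family. Let $e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$ be the eigenvalues of
an element of the maximal torus, omitting the eigenvalue $1$ in the orthogonal case, and put
$x_j=2\cos\theta_j$. Restriction to the torus identifies $R(G)$ with the ring of symmetric
polynomials in $\Z[x_1,\dots,x_n]$.

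Put $\kappa=1$ for $Sp(n)$ and $\kappa=1/2$ for $SO(2n+1)$. For $x=2\cos\theta$ with
$0\le\theta\le\pi$ define
\[
U_p(x)=\frac{\sin (p+\kappa)\theta}{\sin\kappa\theta},\qquad
d\mu(x)=\frac{2}{\pi}\sin^2(\kappa\theta)\,d\theta .
\]
We have $U_0=1$, $U_1=x$ or $x+1$, and $U_{p+1}=xU_p-U_{p-1}$. Hence $U_p\in\Z[x]$ is monic of
degree $p$. These polynomials are orthonormal for $\mu$, and in particular $\mu$ takes integer
values on $\Z[x]$. For a set $P=\{p_1>\dots>p_n\}$ of nonnegative integers let
$A_P=\det(U_{p_j}(x_i))$, and let $\Delta=\prod_{i<j}(x_i-x_j)$. The Weyl character and
integration formulas read
\[
\chi_\lambda=\frac{A_P}{\Delta}\quad\text{with } p_j=\lambda_j+n-j,
\qquad \int_G f=\frac{1}{n!}\,\mu^n(f\Delta^2),
\]
where $\mu^n$ is the product measure on $[-2,2]^n$.

As a polynomial in $x_1$, the character $\chi_\lambda$ has degree $\lambda_1$ and leading
coefficient $\chi_{(\lambda_2,\dots,\lambda_n)}$. It follows that the level $L$ of $f$ is its
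degree in $x_1$. Moreover, if $f'\in R(G')$ denotes the coefficient of $x_1^L$ in $f$, then
\[
\tau(f)=\int_{G'}f'.
\]
We will mostly work with
\[
F=f\Delta^2,\qquad F'=f'\,\Delta(x_2,\dots,x_n)^2,\qquad K=L+2n-2 .
\]
The polynomial $F$ has degree $K$ in each variable, and its coefficient of $x_1^K$ is $F'$.
Since $F'$ has degree at most $K-2$ in each variable, no monomial of $F$ has two exponents
equal to $K$.

Let $k=K+2\kappa$. For $\sigma=\pm1$ define a positive measure on $[-2,2]$ by
\[
\mu_\sigma(g)=\frac1k\sum_{e^{ik\theta}=\sigma}2\sin^2(\kappa\theta)\,g(2\cos\theta),
\]
where $\theta$ is taken modulo $2\pi$, and let $Z_\sigma$ be its support. For $n=1$ the next
lemma is the usual proof of Fej\'er's bound on the last coefficient of a nonnegative
trigonometric polynomial.

\begin{lemma}\label{quadrature}
For every nonzero $f\in R(G)$ we have
\[
\mu_\sigma^n(F)=n!\left(\int_G f-\sigma\,\tau(f)\right).
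\]
\end{lemma}
\begin{proof}[\bf Proof: ]
Let $g$ have degree at most $K$, with coefficient $g_K$ at $x^K$. Then
$(1-\cos2\kappa\theta)\,g(2\cos\theta)$ is a trigonometric polynomial of degree at most $k$,
with constant term $\mu(g)$ and coefficient $-g_K/2$ at $e^{\pm ik\theta}$. Therefore
$\mu_\sigma(g)=\mu(g)-\sigma g_K$. We apply this in each variable. As no monomial of $F$ has two
exponents equal to $K$, the result is $\mu^n(F)-\sigma n\,\mu^{n-1}(F')$.
\end{proof}

For a finite set $Z\subset[-2,2]$, let $w(Z)$ be the number of its points, the interior ones
being counted twice.

\begin{lemma}\label{count}
Suppose that a polynomial is nonnegative on $[-2,2]^j$, vanishes on $Z^j$, and has degree
smaller than $w(Z)$ in each variable. Then it is zero.
\end{lemma}
\begin{proof}[\bf Proof: ]
For $j=1$ this holds because interior zeros are multiple. In general we use the case $j=1$ to
extend the vanishing from $Z$ to $[-2,2]$ in one variable at a time.
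\end{proof}

\begin{proposition}\label{reduction}
Let $f$ be an $S$-character of $G$ with $\tau(f)\ne0$. Then $\tau(f)=1$ and one of the following
holds.
\begin{enumerate}
\item $K=2d$ is even and $F$ vanishes on $Z^n$, where $Z$ is the set of roots of $U_d$.
\item $G=SO(2n+1)$ and $f=\tilde f\,\prod_i(2+x_i)$, where $\tilde f$ is an $S$-character of
$Sp(n)$ with $\tau(\tilde f)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}[\bf Proof: ]
Let $\sigma$ be the sign of the integer $\tau(f)$. Since $F\ge0$, Lemma \ref{quadrature} shows
that $\tau(f)=\sigma$ and that $F$ vanishes on $Z_\sigma^n$. By Lemma \ref{count} we must have
$w(Z_\sigma)\le K=k-2\kappa$. Now $w(Z_\sigma)$ is the number of solutions of
$e^{ik\theta}=\sigma$ with $\sin\kappa\theta\neq0$. Hence all the $2\kappa$ zeros of
$\sin\kappa\theta$ modulo $2\pi$ are solutions. The zero $\theta=0$ gives $\sigma=1$, and for
$Sp(n)$ the zero $\theta=\pi$ shows that $K$ is even. If $K=2d$, then $Z_1$ is the set of roots
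of $U_d$ and we are in case (1).

Suppose that $G=SO(2n+1)$ and $K$ is odd, so that $-2\in Z_1$. The polynomial
$F(-2,x_2,\dots,x_n)$ is divisible by $\prod_{i\ge2}(2+x_i)^2$. Its quotient by
$\prod_{i\ge2}(2+x_i)$ is thus nonnegative and vanishes on $Z_1^{n-1}$, and it has degree at most
$K-1<w(Z_1)$ in each variable. By Lemma \ref{count} it is zero. It follows that
$f=\tilde f\prod_i(2+x_i)$ with $\tilde f$ symmetric, integral and nonnegative. Multiplication by
$2+x$ turns the measure $\mu$ for $\kappa=1/2$ into the measure $\mu$ for $\kappa=1$. Hence
$\tilde f$ has mean one on $Sp(n)$ and $\tau(\tilde f)=\tau(f)$.
\end{proof}

\begin{remark}\label{verlinde}
Let $G=Sp(n)$ and $L=2m>0$. The points of $Z^n$ with distinct coordinates are given by
$\theta_j=\pi a_j/(m+n)$ for distinct integers $0<a_j<m+n$. The virtual characters vanishing at
these points form the Verlinde ideal at level $m-1$ (see \cite{Beauville}). By Lemma
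\ref{quadrature}, an $S$-character of level $2m$ lies in this ideal exactly when $\tau(f)=1$.
\end{remark}

\section{The Hessian at the quadrature points}

Throughout this section and the next we assume that $n\ge2$ and that $f$ is as in case (1) of
Proposition \ref{reduction}. Our goal here is to find a set $P$ such that $F$ and $A_P^2$ agree
to second order along $Z^n$.

Write $U=U_d$ and $\nu=\mu_1$. The $d$ roots of $U$ are simple and lie in $(-2,2)$, and $\nu$ is
the Gauss quadrature measure: it is supported on $Z$ and agrees with $\mu$ in degrees smaller
than $2d$. In particular $U_0,\dots,U_{d-1}$ are orthonormal for $\nu$. Reducing modulo $U$, we
also see that $\nu$ takes integer values on $\Z[x]$.

Division by $U$ in each variable gives a unique expansion
\begin{equation}\label{expansion}
F=\sum_{\alpha\in\{0,1,2\}^n}F_\alpha\,U(x_1)^{\alpha_1}\cdots U(x_n)^{\alpha_n},
\end{equation}
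where $F_\alpha$ has degree smaller than $d$ in each variable, and does not depend on $x_i$ if
$\alpha_i=2$. Each $F_\alpha$ is determined by its values on $Z^n$. Every $t\in Z^n$ is an
interior zero of the nonnegative function $F$, and the $u_i=U(x_i)$ are local coordinates at $t$.
It follows that $F_\alpha=0$ for $|\alpha|\le1$, and that the quadratic form
\[
Q_t(u)=\sum_{|\alpha|=2}F_\alpha(t)\,u^\alpha=\sum_i a_i(t)\,u_i^2+\sum_{i<j}b_{ij}(t)\,u_iu_j
\]
is positive semidefinite. Here $a_i$ and $b_{ij}$ denote the corresponding polynomials
$F_\alpha$. Notice that $a_1(t)=F'(t_2,\dots,t_n)$ for $t\in Z^n$. For $0\le p<d$ define
\[
\Gamma_p=\frac1{n!}\int Q_t\big(U_p(t_1),\dots,U_p(t_n)\big)\,d\nu^n(t)\ \ge 0 .
\]

\begin{proposition}\label{gamma}
The numbers $\Gamma_0,\dots,\Gamma_{d-1}$ are integers, and their sum is $d-n+1$.
\end{proposition}
\begin{proof}[\bf Proof: ]
Integrating over the last $n-2$ variables, put
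\[
\rho(x,y)=\frac{\nu^{n-2}(F(x,y,\cdot))}{(n-2)!},\qquad
\varphi(y)=\frac{\nu^{n-2}(F'(y,\cdot))}{(n-2)!},
\]
and define $\beta(x,y)$ in the same way from $b_{12}$. The terms of (\ref{expansion}) with
$\alpha_i>0$ for some $i\ge3$ do not contribute to $\rho$, and there is no term with
$\alpha_1=\alpha_2=2$. Therefore
\begin{equation}\label{rho}
\rho(x,y)=U(x)^2\varphi(y)+U(y)^2\varphi(x)+U(x)U(y)\,\beta(x,y).
\end{equation}

If $g$ is a symmetric integral polynomial in $j$ variables, then expanding one factor $\Delta$
gives
\[
\nu^j(g\Delta^2)=j!\,\nu^j\big(g\,\Delta\, x_1^{j-1}x_2^{j-2}\cdots x_{j-1}\big)\in j!\,\Z .
\]
This shows that $\rho$ and $\varphi$ have integer coefficients. As $U$ is monic, (\ref{rho})
shows that $\beta$ does too. Hence $\beta=\sum_{p,q<d}\beta_{pq}U_p(x)U_q(y)$ with
$\beta_{pq}=\beta_{qp}\in\Z$. Since $\rho(x,x)=0$, we also get
\begin{equation}\label{diagonal}
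\sum_{p,q<d}\beta_{pq}\,U_p(x)U_q(x)=-2\varphi(x).
\end{equation}
Modulo $2$ this reads $\sum_p\beta_{pp}U_p^2\equiv0$. The $U_p^2$ are monic of distinct degrees,
so every $\beta_{pp}$ is even.

Next, $\nu^{n-1}(F')=\mu^{n-1}(F')=(n-1)!$ because $\tau(f)=1$. Thus $\nu(\varphi)=n-1$, and
integrating (\ref{diagonal}) gives $\sum_p\beta_{pp}=-2(n-1)$. Finally, by symmetry
\[
\Gamma_p=\frac1{n!}\left(n\,(n-1)!+\binom n2(n-2)!\,\beta_{pp}\right)=1+\frac{\beta_{pp}}2 .
\qedhere
\]
\end{proof}

\medskip

By the proposition, at least $n-1$ of the $\Gamma_p$ vanish. Choose a set $P'$ of $n-1$ indices
with $\Gamma_p=0$, and put $P=P'\cup\{d\}$ and $A=A_P$.

\begin{proposition}\label{second}
In the expansion (\ref{expansion}) of $H=F-A^2$, we have $H_\alpha=0$ whenever $|\alpha|\le2$.
\end{proposition}
\begin{proof}[\bf Proof: ]
Write $A=\sum_iC_i\,U(x_i)$, where the cofactor $C_i$ is $\pm A_{P'}$ evaluated at the variables
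other than $x_i$. The polynomial $A^2$ has no terms with $|\alpha|\le 1$, and its quadratic form
at $t$ is $(\sum_iC_i(t)u_i)^2$. So we need to show that
\begin{equation}\label{goal}
Q_t(u)=\Big(\sum_iC_i(t)\,u_i\Big)^2\qquad\text{for all } t\in Z^n .
\end{equation}

For $p\in P'$ the vector $(U_p(t_i))_i$ lies in the kernel of $Q_t$, since $\Gamma_p=0$ and all
the $Q_t$ are semidefinite. Put $v(z)=(U_p(z))_{p\in P'}$. The vectors $v(z)$ with $z\in Z$ span
$\R^{n-1}$, and $C_1(t)\neq0$ exactly when $v(t_2),\dots,v(t_n)$ form a basis. The kernel
condition gives
\[
2a_1(t)\,v(t_1)+\sum_{j\ge2}b_{1j}(t)\,v(t_j)=0 .
\]
Recall that $a_1$ does not depend on $t_1$. If $a_1(t)\ne0$, then letting $t_1$ run through $Z$ we
see that $v(t_2),\dots,v(t_n)$ span $\R^{n-1}$. By symmetry, we conclude that $C_i(t)=0$ implies
$a_i(t)=0$.

If all the $C_i(t)$ vanish, then $Q_t$ is semidefinite with zero diagonal, so it is zero and
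(\ref{goal}) holds. Otherwise the $n-1$ kernel vectors span the hyperplane
$\sum_iC_i(t)u_i=0$, and so
\[
Q_t(u)=c(t)\Big(\sum_iC_i(t)\,u_i\Big)^2
\]
for a number $c(t)$. In particular $c(t)=a_i(t)/C_i(t)^2$ whenever $C_i(t)\ne0$.

Consider $F'/A_{P'}^2$ as a function on the $(n-1)$-element subsets of $Z$ which $v$ maps to a
basis. We have just seen that it takes the same value on two subsets which differ in one element.
Any two such subsets are joined by a sequence of exchanges of this kind, so the function is a
constant $c$. Thus $F'=cA_{P'}^2$ on all of $Z^{n-1}$. Since $F'$ and $A_{P'}^2$ both have
integral $(n-1)!$ against $\nu^{n-1}$, we get $c=1$.
\end{proof}

\section{The higher order terms}

In this section we show that $H=0$. The idea is that $H$ is nonnegative on the zero set of $A$,
whereas a nonzero term of higher order would change sign there. We need an interpolation lemma.

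\begin{lemma}\label{interpolation}
Let $j\ge2$ and let $g(x_1,\dots,x_j)$ be a symmetric polynomial of degree at most $d$ in each
variable. If $g$ vanishes on $Z^j$ and on the hyperplane $x_1=x_2$, then $g=0$.
\end{lemma}
\begin{proof}[\bf Proof: ]
By symmetry $g$ is divisible by $(x_i-x_l)^2$ for all $i\ne l$. Fix all the variables except
$x_i$, and suppose that the resulting polynomial vanishes on $Z$. It also has a double zero at
the value of $x_l$, hence at least $d+1$ zeros with multiplicity, and so it is zero. We can
therefore free the variables one at a time.
\end{proof}

\begin{theorem}\label{rigidity}
We have $F=A^2$.
\end{theorem}
\begin{proof}[\bf Proof: ]
We show by induction on $j\le n$ that $H$ vanishes at all points having at most $j$ coordinates
outside $Z$. For $j\le1$ this follows from Proposition \ref{second}. Let $j\ge2$ and fix
$t_{j+1},\dots,t_n\in Z$. By the induction hypothesis
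\[
H(x_1,\dots,x_j,t_{j+1},\dots,t_n)=g(x_1,\dots,x_j)\,U(x_1)\cdots U(x_j)
\]
for a symmetric polynomial $g$, of degree at most $d$ in each variable, which vanishes on
$x_1=x_2$. By Lemma \ref{interpolation} it is enough to show that $g$ vanishes on $Z^j$. For
$j=2$ the values of $g$ on $Z^2$ are values of $H_{(1,1,0,\dots,0)}=0$. So assume that $j\ge3$,
and suppose that $g(t_1,\dots,t_j)\neq0$ for some $t_1,\dots,t_j\in Z$.

Let $V$ be the space of real linear combinations of the $U_p$ with $p\in P'$ which vanish at
$t_{j+1},\dots,t_n$. Then $\dim V\ge j-1$. Observe that $A$ vanishes at any point whose
coordinates are all roots of a single nonzero element of $\R U\oplus V$. We reach a
contradiction in three steps.

\medskip

\noindent{\bf Step 1:} For $i\le j$ the linear form $\epsilon\mapsto\epsilon(t_i)$ on $V$ is
nonzero. Indeed, suppose that it is zero for $i=1$. Since $\R U\oplus V$ has dimension at least
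$j$, it contains a nonzero element vanishing at any given $x_2,\dots,x_j\in[-2,2]$. Hence $A$
vanishes at $(t_1,x_2,\dots,x_j,t_{j+1},\dots,t_n)$, and so does $F=A^2+H$. As $F\ge0$, the
derivative $\partial F/\partial x_1$ also vanishes at this point, which means that
\[
g(t_1,x_2,\dots,x_j)\,U'(t_1)\,U(x_2)\cdots U(x_j)=0 .
\]
Thus $g(t_1,x_2,\dots,x_j)$ is identically zero, contrary to our assumption.

\medskip

\noindent{\bf Step 2:} For small $\epsilon\in V$, the polynomial $U-\epsilon$ has a unique root
$z[\epsilon]\in(-2,2)$ near each $z\in Z$, and this root depends continuously on $\epsilon$. Near
$z$ the functions $U$ and $U-\epsilon$ are strictly monotone in the same direction, so
$U(z[\epsilon])$ has the same sign as $\epsilon(z)$. For $z_1,\dots,z_j\in Z$, the polynomial
$A$ vanishes at $(z_1[\epsilon],\dots,z_j[\epsilon],t_{j+1},\dots,t_n)$, and so $H=F\ge0$ at this
point. We conclude that
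\begin{equation}\label{sign}
g(z_1[\epsilon],\dots,z_j[\epsilon])\ \epsilon(z_1)\cdots\epsilon(z_j)\ge0 .
\end{equation}
Taking $z_i=t_i$, we see that the product of nonzero linear forms
$\epsilon(t_1)\cdots\epsilon(t_j)$ does not change sign near $0\in V$. Each proportionality
class among these forms therefore has an even number of members. In particular $j$ is even, so
$j\ge4$, and the forms span a space of dimension at most $j/2<j-1$.

\medskip

\noindent{\bf Step 3:} By Step 2 there is a nonzero $\epsilon_0\in V$ which vanishes at
$t_1,\dots,t_j$. As its degree is smaller than $d$, we can choose $z\in Z$ with
$\epsilon_0(z)\ne0$. By Step 1 there is an $\epsilon_1\in V$ which vanishes at none of
$t_1,\dots,t_j$. Apply (\ref{sign}) to $(t_1,\dots,t_{j-1},z)$ and
$\epsilon=s\epsilon_0+\eta\epsilon_1$, where $s\neq0$ is small and $|\eta|$ is much smaller.
Since $j-1$ is odd, the product $\epsilon(t_1)\cdots\epsilon(t_{j-1})\epsilon(z)$ changes sign
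with $\eta$. Letting $\eta$ tend to zero from both sides, we obtain
\[
g(t_1,\dots,t_{j-1},z[s\epsilon_0])=0 .
\]
The points $z[s\epsilon_0]$ differ from $z$ and tend to $z$ as $s\to0$, so there are infinitely
many of them. Hence $g(t_1,\dots,t_{j-1},x)$ is identically zero, which is the required
contradiction.
\end{proof}

\medskip

\begin{proof}[\bf Proof of Theorem A: ]
Proposition \ref{reduction} shows that $\tau(f)\in\{0,1\}$. By the Weyl character formula, the
irreducible characters of $Spin(2n+1)$ which do not descend to $SO(2n+1)$ are the products
$\tilde\chi\prod_i2\cos(\theta_i/2)$, with $\tilde\chi$ an irreducible character of $Sp(n)$.
Their squares are the polynomials $\tilde\chi^2\prod_i(2+x_i)$. Thus, if $f$ is the square of an
irreducible character of the cover, then its leading coefficient $f'$ is nonnegative on $G'$ and
$\tau(f)>0$.

Conversely, suppose that $\tau(f)=1$. In case (1) of Proposition \ref{reduction} we have
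$f=(A_P/\Delta)^2$. This is Theorem \ref{rigidity} when $n\ge2$, and when $n=1$ it holds because
$f$ is monic of degree $2d$ and divisible by $U_d^2$. In case (2) we apply case (1) to $\tilde f$
and get $f=\tilde\chi^2\prod_i(2+x_i)$.
\end{proof}

\begin{remark}
Once $\tau(f)=1$ is known, integrality is used only in Proposition \ref{gamma}, and it cannot be
dropped. If $\lambda\ne\lambda'$ have the same first part, then
$(\chi_\lambda^2+\chi_{\lambda'}^2)/2$ is nonnegative, has mean one and has $\tau=1$.
\end{remark}

\section{$S$-characters in the stable range}

In this section we prove Theorem B. In large rank, positivity on the compact group implies
positivity at certain points with one pair of eigenvalues far from the unit circle, and this
controls the leading coefficient $f'$.

Fix $D\ge1$. For a matrix $g$ let $p_a(g)=\tr(g^a)$ and $e_a(g)=\tr(\Lambda^ag)$. We give these
functions and their conjugates weight $a$, and we write $p=(p_1,\dots,p_D)$. Let
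$\xi=(\xi_1,\dots,\xi_D)$ be a vector of independent Gaussian variables, chosen as follows. For
the unitary groups $\xi_a$ is complex and rotation invariant with $\E|\xi_a|^2=a$. For the other
groups it is real with variance $a$; its mean is $0$ for odd $a$, and for even $a$ it is $1$ in
the orthogonal case and $-1$ in the symplectic case. We will use two known results.
\begin{itemize}
\item[(G1)] Let $G$ be the unitary, special orthogonal or compact symplectic group of $N\times N$
complex matrices. If $\Phi$ is a polynomial of weight smaller than $N$ in $p$ and $\bar p$, then
$\int_G\Phi(p)=\E\,\Phi(\xi)$. This is due to Diaconis and Shahshahani \cite{DS}, and in this
range to Hughes and Rudnick \cite{HR}. It also holds for $SU(N)$, because a monomial of weight
smaller than $N$ which is invariant under the center of $SU(N)$ is invariant under all scalars.
\item[(G2)] A polynomial $\Phi$ of degree at most $D$ in Gaussian variables satisfies
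$\|\Phi\|_4\le3^{D/2}\|\Phi\|_2$ (see \cite[Chapter 5]{Janson}).
\end{itemize}
If $N>4D$ and $h$ is a polynomial of weight at most $D$ in $p$ and $\bar p$, then (G1), (G2) and
H\"older's inequality $\|h\|_2^3\le\|h\|_1\|h\|_4^2$ give
\begin{equation}\label{norms}
\|h\|_{L^2(G)}\le3^D\|h\|_{L^1(G)} .
\end{equation}

Now let $G$, $n$ and $f$ be as in Theorem B. Every weight $\lambda$ of $f$ satisfies
$\sum|\lambda_i|\le D$, after choosing a representative in the case of $SU(n)$. It follows that
$f$ is a polynomial with integer coefficients and weight at most $D$ in the $e_a$ and
$\bar e_a$. In the symplectic and orthogonal cases this holds because $f$ is a symmetric
polynomial of total degree at most $D$ in the $x_i$; for $SO(2n)$ we use here that every weight
has a zero coordinate. In the unitary case it follows by induction on $\sum|\lambda_i|$, since
the product of the orbit sums of the positive and negative parts of $\lambda$ is the orbit sum of
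$\lambda$ plus smaller terms. By Newton's identities we can also write $f=\Phi(p)$ with $\Phi$ of
weight at most $D$. Put
\[
r=7D,\qquad s=3\cdot117^D,\qquad B=2\cdot351^{D^2},
\]
and let $G_0$ be $Sp(r)$, $SO(2r+1)$ or $U(r)$, according as $G$ is symplectic, orthogonal or
unitary. Notice that $s^D+2r+1\le B$.

\begin{lemma}\label{transfer}
With this notation:
\begin{enumerate}
\item $\Phi(y)\ge0$ whenever all $|y_a|\le B$, the $y_a$ being complex in the unitary case and
real otherwise;
\item $f_0=\Phi(p)$ is an $S$-character of $G_0$;
\item $\|\Phi(\xi+y)\|_2\le39^D$ for every such $y$ with all $|y_a|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof: ]
We have $D(2DB+1)\le5D^2\,351^{D^2}<10^{4D^2}\le n$. By Lemma \ref{traces}, each $y$ in (1) is
$p(g)$ for some $g\in G$, which proves (1). The function $f_0$ is an integer polynomial in the
characters $e_a$ and $\bar e_a$. It is nonnegative by (1), and it has mean one by (G1). This
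proves (2).

By (\ref{norms}) applied to $f_0$, together with (G1) and (G2), we have
$\|\Phi(\xi)\|_4\le3^{3D/2}$. The density of $\xi+y$ with respect to $\xi$ has $L^2$ norm at most
$\exp(\sum_a|y_a|^2/a)\le e^{4D}$. The Cauchy--Schwarz inequality now gives
$\|\Phi(\xi+y)\|_2\le3^{3D/2}e^{2D}\le39^D$.
\end{proof}

The value of $s$ was chosen so that $2\cdot39^D/(s-2)<3^{-D}$. If $h$ and $h_1$ are real functions
on a probability space and $h+h_1\ge0$, then $\int h\ge\|h\|_1-2\|h_1\|_1$. Therefore
\begin{equation}\label{positive}
h+h_1\ge0,\quad\|h\|_1\ge3^{-D},\quad\|h_1\|_2\le\frac{39^D}{s-2}
\quad\Longrightarrow\quad\int h>0 .
\end{equation}

\subsection{Symplectic and orthogonal groups}

Let $L$ be the level of $f_0$ and write
\[
f_0=\sum_{j=0}^LU_j(x_1)\,h_j,\qquad h_j\in R(G_0'),\qquad h_L=f_0' .
\]
Let $T_a$ be the polynomial with $T_a(z+z^{-1})=z^a+z^{-a}$, and put $T=(T_1,\dots,T_D)$. For
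$g\in G_0'$ we have an identity of polynomials in $x$
\begin{equation}\label{shift}
\sum_jU_j(x)\,h_j(g)=\Phi\big(p(g)+T(x)\big).
\end{equation}
For $x\in[-2,2]$ the right hand side has norm at most $39^D$ in $L^2(G_0')$, by (G1) and Lemma
\ref{transfer}(3). Integrating its square against $\mu$ gives $\|h_j\|_2\le39^D$ for all $j$. On
the other hand, $h_L$ is a nonzero virtual character and a polynomial of weight at most $D$ in
$p$. Thus $\|h_L\|_2\ge1$, and $\|h_L\|_1\ge3^{-D}$ by (\ref{norms}).

Now take $x=s$. Then $|p_a(g)+T_a(s)|\le B$, so (\ref{shift}) is nonnegative. The recurrence for
the $U_j$ shows that $U_j(s)\ge(s-1)U_{j-1}(s)>0$, and hence
\[
\Big\|\sum_{j<L}\frac{U_j(s)}{U_L(s)}\,h_j\Big\|_2\le\frac{39^D}{s-2}.
\]
By (\ref{positive}) we get $\tau(f_0)=\int h_L>0$.

Theorem A now shows that $f_0=\chi^2$. As $f_0$ has total degree at most $D<r$ in the $x_i$, it
is not divisible by $\prod_i(2+x_i)$, and so $\chi\in R(G_0)=\Z[e_1,\dots,e_r]$. The functions
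$e_1,\dots,e_r$ are algebraically independent on $G_0$. Hence $f_0=\chi^2$ is an identity between
integer polynomials in the $e_a$, and evaluating it on $G$ gives $f=\psi^2$ for a real valued
$\psi\in R(G)$. Since $\int_G\psi^2=1$, either $\psi$ or $-\psi$ is irreducible. This proves
part (1) of Theorem B.

\subsection{Unitary groups}

We regard $\Phi(p)$ as a virtual character of $U(N)$, for $N=r$ and for $N=n$. Write the first
two eigenvalues as $wz$ and $w/z$, and the remaining block as $g\in U(N-2)$. Then
\begin{equation}\label{unitary}
\Phi(p)=\sum_{|j|\le L}h_j(w,g)\,z^j,\qquad h_L\neq0,
\end{equation}
where the $h_j$ are virtual characters of $U(1)\times U(N-2)$. They are obtained by adding
$w^{a}(z^a+z^{-a})$ to $p_a(g)$ and $w^{-a}(z^a+z^{-a})$ to $\bar p_a(g)$ in $\Phi$. By (G1),
their norms in $L^2$ and their integrals are the same for both values of $N$. Hence so are $L$
and the integer $\tau=\int h_L$. By symmetry, $L$ is the largest difference between two
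coordinates of a weight of $\Phi(p)$. Since $f\ne1$, we have $L>0$.

First take $N=r$. By Lemma \ref{transfer}(1) the polynomial $\Phi$ is real valued, so the $h_j$
are real, and (\ref{unitary}) is nonnegative at $z=s$. Integrating over $|z|=1$ and using Lemma
\ref{transfer}(3), we get $\|h_j\|_2\le39^D$. Applying (\ref{norms}) to a nonzero Fourier
coefficient of $h_L$ with respect to $w$, we get $\|h_L\|_1\ge3^{-D}$. Therefore
(\ref{positive}) gives $\tau\ge1$. In particular some weight has $\lambda_1+\lambda_2=0$ and
$\lambda_1-\lambda_2=L$, so $L=2m$ is even.

Now take $N=n$ and $q=m+n-1$. Let $\bar f$ be the part of $\Phi(p)$ which is invariant under
scalars. As $n>D$, its restriction to $SU(n)$ is the average of the translates of $f$ by the
center. Hence
\[
F=\bar f\,\prod_{i\ne j}(1-t_i/t_j)
\]
is nonnegative on the maximal torus of $U(n)$. Its average over the points with all $t_i^q=1$ is
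the sum of its coefficients at the weights in $q\Z^n$. The coefficient at $0$ is $n!$.

The coordinates of a weight of $F$ add up to zero and differ by at most $2q$. So a nonzero weight
of $F$ in $q\Z^n$ has largest coordinate $q$ and smallest coordinate $-q$. The coefficient of
$(t_1/t_2)^q$ in $F$ is
\[
-\bar h\prod_{i\neq j,\ i,j\ge3}(1-t_i/t_j),
\]
where $\bar h$ is the coefficient of $(t_1/t_2)^m$ in $\bar f$. The weights of $\bar h$ have
coordinates in $[-m,m]$, so the only weight of this product which can lie in $q\Z^{n-2}$ is $0$.
The coefficient of this weight is $-(n-2)!\,\tau$. Summing over the $n(n-1)$ positions of $q$ and
$-q$, we find that the average of $F$ is $n!\,(1-\tau)\le0$.

It follows that $\bar f$ vanishes at every diagonal matrix whose entries are distinct $q$-th
roots of unity, and such matrices exist because $q\ge n$. Multiplying by a root of unity, we
obtain a zero of $\bar f$ of finite order in $SU(n)$. Since $f\ge0$, it is also a zero of $f$.
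This proves part (2) of Theorem B.

\section{Appendix: Matrices with prescribed traces}

Here we prove the existence statement used in Lemma \ref{transfer}. The argument is the
classical construction of self-inversive polynomials with all their roots on the unit circle.

\begin{lemma}\label{traces}
Let $B$ and $D$ be positive integers and let $N>D(2DB+1)$. If $|y_a|\le B$ for $1\le a\le D$,
then there is a $g\in SU(N)$ with $\tr(g^a)=y_a$ for all these $a$. If the $y_a$ are real, then
$g$ can be chosen in $SO(N)$, and for even $N$ it can also be chosen in $Sp(N/2)$.
\end{lemma}
\begin{proof}[\bf Proof: ]
Put $M=2DB$ and $\phi(z)=-\sum_{a\le D}y_az^a/a$, and let $u$ be the Taylor polynomial of degree
$D$ of $e^{\phi/M}$. The absolute values of the coefficients of $u-1$ add up to at most
$e^{1/2}-1<1$. Hence $E=u^M$ has no zeros in the closed unit disc. Also $E\equiv e^\phi$ modulo
$z^{D+1}$. Define
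\[
E^*(z)=(-z)^N\,\overline{E(1/\bar z)},\qquad\Pi=E+E^* .
\]
Since $\deg E\le DM<N-D$, the polynomial $E^*$ is divisible by $z^{D+1}$. The quotient $E^*/E$ is
holomorphic on the closed disc, has modulus one on the circle and vanishes at $0$. By the maximum
principle $\Pi$ has no zeros in the open disc. Its zeros are invariant under $z\mapsto1/\bar z$,
so they all lie on the circle.

Thus $\Pi(z)=\prod_{i=1}^N(1-t_iz)$ with $|t_i|=1$, and comparing leading coefficients gives
$\prod t_i=1$. Taking logarithms in the congruence $\Pi\equiv e^\phi$ modulo $z^{D+1}$, we get
$\sum_it_i^a=y_a$ for $a\le D$. If the $y_a$ are real, then $\Pi$ is real and
$\Pi(-1)=2E(-1)\ne0$. In this case the $t_i$ different from $1$ come in conjugate pairs, which
gives the last statement.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Beauville}
A.~Beauville, Conformal blocks, fusion rules and the Verlinde formula, in \emph{Proceedings of
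the Hirzebruch 65 Conference on Algebraic Geometry}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\bibitem{BJM}
T.~Breuer, M.~Joswig and G.~Malle, Zeros of $S$-characters, arXiv:2408.16785.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani, On the eigenvalues of random matrices,
\emph{J. Appl. Probab.} 31A (1994), 49--62.

\bibitem{HR}
C.~P.~Hughes and Z.~Rudnick, Mock-Gaussian behaviour for linear statistics of classical compact
groups, \emph{J. Phys. A} 36 (2003), 2919--2932.

\bibitem{Janson}
S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Tracts in Mathematics 129,
Cambridge University Press, 1997.

\bibitem{Serre04}
J-P.~Serre, On the values of the characters of compact Lie groups,
\emph{Oberwolfach Reports} 1 (2004), 666--667.

\bibitem{Serre}
J-P.~Serre, Z\'eros de caract\`eres, arXiv:2312.17551.

\bibitem{Zhmud}
\'E.~M.~Zhmud', On a variety of nonnegative generalized characters of a finite group,
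\emph{Ukrainian Math. J.} 47 (1995), 1526--1540.

\end{thebibliography}

\end{document}
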